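\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Res}{Res}

\title[Maximal Kummer curves of large genus]{Maximal Kummer Curves of Large Genus and Their Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $\F_{q^2}$-maximal curves $y^m=f(x)$ for which $f$ has many simple roots. If $f$ is separable of degree $d\ge5$ and $md(d-2)>3(q+1)^2$, the curve is a quotient of $v^m=u^q-u$ by a lift of a subgroup of $\PGL_2(\F_q)$, and hence a Galois quotient of the Hermitian curve. This holds in every characteristic, is best possible up to the factor $3$, and reaches genera linear in $q$. A similar result holds for arbitrary $f$. As an application, for $p>5$ and large prime degree $m$, we determine the largest genus of a maximal cyclic cover of the line with no automorphisms besides its deck transformations. This is the degree $m$ version of a question of Borges and Reis.
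\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and write $\K=\overline{\F}_p$. A smooth, projective, geometrically irreducible curve of genus $g$ over $\F_{q^2}$ has at most
$$
q^2+1+2gq
$$
rational points, and it is \emph{maximal} when it has exactly this many. The basic example is the Hermitian curve $\HH_q$, given over $\K$ by $t^{q+1}=u^q-u$. Its automorphisms are defined over $\F_{q^2}$ and its quotients are maximal; see \cite[Chapter~10]{HKT}. Other maximal curves exist \cite{GS,GK}, and a central problem is to find conditions that force a maximal curve to be a quotient of $\HH_q$.

Large genus is such a condition. R\"uck and Stichtenoth characterized $\HH_q$ by its genus \cite{RS}. Fuhrmann, Garcia and Torres characterized its quotients
$$
\Y_m:\qquad v^m=u^q-u,\qquad m\mid q+1,
$$
by a Weierstrass nongap \cite{FGT}, and Tafazolian described the maximal curves whose genus exceeds Halphen's bound \cite{Taf}. The strongest general result is due to Ma and Wang \cite{MW}: for $q\ge125$, every maximal curve with
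$$
g>\tfrac12\bigl(q^{5/3}-2q+q^{2/3}\bigr)
$$
is a Galois quotient of $\HH_q$. The Giulietti--Korchm\'aros curve shows that this bound cannot be lowered.

A second problem asks how little symmetry a maximal curve can have. Borges and Reis \cite{BR} used Dickson polynomials to obtain maximal hyperelliptic curves of unbounded genus with automorphism group $C_2$, and examples with trivial group appear in \cite{BBTZ}. For a prime $m$, let $\mu_m(q)$ be the largest genus of an $\F_{q^2}$-maximal curve $\X$ such that $\Aut_\K(\X)\simeq C_m$ and $\X/C_m$ is rational. Borges and Reis ask for the size of $\mu_2(q)$.

Lower bounds for $\mu_m(q)$ come from constructions, whereas a matching upper bound calls for a classification. A maximal cover of degree $m$ of the line has at most $m(q^2+1)$ rational points, and so has genus $O(mq)$. For fixed $m$, this is far below the range of \cite{MW}.

In this paper, we obtain a classification at this scale for Kummer curves $y^m=f(x)$. Equations always refer to smooth projective models.

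\begin{theorem}\label{thm:main}
Let $m\ge2$ be prime to $p$, and let $f\in\F_{q^2}[x]$ have $d\ge5$ simple roots and no root of multiplicity at least $m$. Suppose that
$$
\X:\qquad y^m=f(x)
$$
is $\F_{q^2}$-maximal and that one of the following holds:
\begin{enumerate}[\upshape (i)]
\item $f$ is separable and $md(d-2)>3(q+1)^2$;
\item $md^2(d-2)>3(q+1)^3$.
\end{enumerate}
Then $m\mid q+1$, and there exist a subgroup $G\le\PGL_2(\F_q)$, a generator $\pi$ of the fixed field $\K(u)^G$, and $\rho\in\K(u)$ such that
\begin{equation}\label{eq:main}
f(\pi(u))=(u^q-u)\,\rho(u)^m.
\end{equation}
Moreover, $|G|<m$ and $|G|\le(q+1)/d$. In particular, $\X$ is a Galois quotient of both $\Y_m$ and $\HH_q$.
\end{theorem}

For separable $f$ of degree $d\ge5$ we have $2g\le(m-1)(d-1)$, so (i) holds whenever
$$
g\ge\sqrt m\,(q+1).
$$
This threshold is linear in $q$ for fixed $m$, and it never exceeds $(q+1)^{3/2}$. Theorem~\ref{thm:main} turns the extremal problem into a question about subgroups of $\PGL_2(\F_q)$, with the following answer.

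\begin{theorem}\label{thm:mu}
Let $p>5$, let $m>10^5$ be a prime divisor of $q+1$, and assume $q\ge48m$. If $q\equiv r\pm1\pmod{2r}$ for some $r\in\{4,6,8,10\}$, then, for the least such $r$,
$$
\mu_m(q)=\frac{m-1}{2}\left\lfloor\frac{q-r}{2r}\right\rfloor.
$$
Otherwise $q\equiv\pm1\pmod{48}$, and
$$
\mu_m(q)=
\begin{cases}
(m-1)(q-1)/48,& q\equiv1\pmod{48},\\
(m-1)(q-47)/48,& q\equiv-1\pmod{48}.
\end{cases}
$$
\end{theorem}

The method does not reach $m=2$, and the original question of \cite{BR} remains open.

We prove Theorem~\ref{thm:main} in Sections~\ref{sec:aux}--\ref{sec:proof} and Theorem~\ref{thm:mu} in Section~\ref{sec:aut}. Section~\ref{sec:plane} lists the smooth plane maximal curves $y^d=f(x)$ of degree above roughly $(3q^2)^{1/3}$.

Our starting point is the Hermitian form that Korchm\'aros and Torres attach to a maximal curve \cite{KT}. The plan of combining contact of order $q$ with height estimates, in order to show that an auxiliary curve is rational, appears in \cite[Sections~9--10]{MW}. There the auxiliary curve lies on a surface of small degree. Here it is supplied by the Kummer structure, and the estimate is Proposition~\ref{prop:linear}.

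\begin{remark}\label{rem:sharp}
Frobenius acts as $-q$ on the Jacobian of a maximal curve. Hence an isomorphism between maximal curves of genus at least $2$ induces the same map of Jacobians as its Frobenius conjugate, and so is defined over $\F_{q^2}$. It therefore suffices to identify quotients of $\HH_q$ over $\K$.

For $q=a^3$ with $a\ge3$, the curve $y^{a^2-a+1}=x^{a^2}-x$ is maximal and is not a Galois quotient of $\HH_q$ \cite{GS,GMZ}. For these curves, $md(d-2)/(q+1)^2\to1$ as $a\to\infty$. Thus the constant $3$ in (i) cannot be replaced by a constant smaller than $1$.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

Throughout this section, $m\ge2$ is prime to $p$ and $\X:y^m=f(x)$ is maximal, with $f\in\F_{q^2}[x]$. We write $a_\beta$ for the multiplicity of a root $\beta$ of $f$. We assume that every $a_\beta$ is less than $m$, that at least five of them are prime to $m$, and that at least one equals $1$. In particular, $\X$ has genus at least $2$.

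Let $\Phi$ be the $q^2$-power Frobenius of $\X$. We use the fundamental equivalence \cite{FGT,KT}: for every $P\in\X(\K)$ and $P_0\in\X(\F_{q^2})$,
\begin{equation}\label{eq:fund}
qP+\Phi(P)\sim(q+1)P_0.
\end{equation}

\subsection{The branch points}

When $a_\alpha$ is prime to $m$, let $P_\alpha$ be the unique point of $\X$ above $x=\alpha$. The following lemma is a variant of results in \cite[Section~4]{ABQ}.

\begin{lemma}\label{lem:rational}
We have $m\mid q+1$, and every root of $f$ of multiplicity prime to $m$ lies in $\F_{q^2}$.
\end{lemma}

\begin{proof}
Consider a function whose divisor is supported on at most four of the points $P_\alpha$. It is an eigenvector of the maps $y\mapsto\zeta y$, $\zeta^m=1$, so it has the form $c(x)y^j$. Its order at a fifth point $P_\gamma$ is zero, whence $m\mid j$. Thus the function lies in $\K(x)$, and its order at each $P_\alpha$ is divisible by $m$.

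Given $\alpha$, choose another such root $\beta$ with $\beta^{q^2}\ne\alpha$. By \eqref{eq:fund}, the divisor $qP_\alpha+\Phi(P_\alpha)-qP_\beta-\Phi(P_\beta)$ is principal. Its coefficient at $P_\alpha$ is $q+1$ if $\alpha\in\F_{q^2}$, and $q$ otherwise. Since $m\nmid q$, both assertions follow.
\end{proof}

From now on we set
$$
n=\frac{q+1}{m}.
$$

\subsection{A polynomial attached to the curve}

Let $\bar f$ be obtained from $f$ by raising its coefficients to the $q$-th power. For a rational function, $\deg_x$ denotes the $x$-degree of the numerator minus that of the denominator.

\begin{lemma}\label{lem:H}
There is a polynomial
$$
H(x,z,W)=\sum_{j=0}^kA_j(x,z)W^j\in\K(x,z)[W],\qquad A_k\ne0,\quad 1\le k<m,
$$
with the following properties.
\begin{enumerate}[\upshape (a)]
\item In the affine plane, $A_j$ has poles only along the lines $x=\beta$ and $z=\beta^q$ with $f(\beta)=0$, of order at most $ja_\beta/m$. Moreover,
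$$
\deg_xA_j,\ \deg_zA_j\le n-\frac{j\deg f}{m}.
$$
\item For every simple root $\alpha$ of $f$, we have $A_1(\alpha,\alpha^q)\ne0$, and there are $c,c'\in\K^*$ such that
$$
A_0(x,\alpha^q)=c(x-\alpha)^n,\qquad A_0(\alpha,z)=c'(z-\alpha^q)^n.
$$
\item $H(x,x^q,f(x)^n)=0$ and $H(z^q,z,\bar f(z)^n)=0$.
\end{enumerate}
In particular, $A_0$ and $A_1$ are nonzero polynomials, and $\deg f\le q+1$.
\end{lemma}

\begin{proof}
Let $\bar\X$ be the maximal curve $\bar y^m=\bar f(z)$. Raising coordinates to the $q$-th power gives morphisms $\X\to\bar\X$ and $\bar\X\to\X$, whose graphs in $\X\times\bar\X$ are
$$
\Gamma:\ (z,\bar y)=(x^q,y^q),\qquad \Gamma':\ (x,y)=(z^q,\bar y^q).
$$
The divisor $\Gamma+\Gamma'$ cuts out $qP+\Phi(P)$ on $\X\times\{P^q\}$. By \eqref{eq:fund} and Lemma~\ref{lem:rational}, this is equivalent to $(q+1)P_\alpha\sim n(x)_\infty$. The analogous statement holds on the fibers $\{P\}\times\bar\X$. The seesaw principle gives a function $h$ on $\X\times\bar\X$ with
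\begin{equation}\label{eq:divh}
\operatorname{div}(h)=\Gamma+\Gamma'-n(x)_\infty-n(z)_\infty.
\end{equation}

Since $m\mid q+1$, the maps $(y,\bar y)\mapsto(\zeta y,\zeta^{-1}\bar y)$ with $\zeta^m=1$ preserve this divisor, and so multiply $h$ by constants. They fix the points $(P_\alpha,P_\beta^q)$, where $h$ is finite and nonzero if $\alpha\ne\beta$. Hence they fix $h$, and
$$
h=\sum_{j=0}^{m-1}A_j(x,z)(y\bar y)^j,\qquad A_j\in\K(x,z).
$$
This defines $H$. Each summand is a linear combination of the transforms of $h$ under $(y,\bar y)\mapsto(\zeta y,\bar y)$. Its poles are therefore bounded by $n(x)_\infty+n(z)_\infty$, which is (a).

Let $\alpha$ be a simple root. By (a), no $A_j$ has a pole along $x=\alpha$ or $z=\alpha^q$. So the restriction of $h$ to $\X\times\{P_\alpha^q\}$ is $A_0(x,\alpha^q)$, and by \eqref{eq:divh} its divisor is $(q+1)P_\alpha-n(x)_\infty$. This proves the first formula in (b), and the second is symmetric. At $(P_\alpha,P_\alpha^q)$, the functions $y,\bar y$ are local parameters, and $h$ is a unit times $(\bar y-y^q)(y-\bar y^q)$. Thus $y\bar y$ occurs in the expansion of $h$. The $A_j$ are power series in $y^m$ and $\bar y^m$, so the coefficient of $y\bar y$ is $A_1(\alpha,\alpha^q)$.

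Finally, $y\bar y$ equals $f(x)^n$ on $\Gamma$ and $\bar f(z)^n$ on $\Gamma'$, which gives (c). The last assertion follows from (a) and (b), since $a_\beta<m$.
\end{proof}

Properties (a)--(c) are symmetric under the exchange of $(x,f)$ and $(z,\bar f)$.

\subsection{Relations involving $x^q$}

The next result is independent of the curve, and it is the source of the numerical hypotheses in Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:linear}
Let $\varphi\in\K(x)$ define a map $\PP^1\to\PP^1$ of degree $\delta$. Let $M\in\K[x,z,T]$ be irreducible, with $1\le\deg_TM\le k$ and $\deg_xM\le\ell$, and suppose that
$$
M(x,x^q,\varphi(x))=0.
$$
If $k\delta\le q+1$ and $\delta>3\ell+2$, then $\deg_TM=k$ and $\deg_zM=1$.
\end{proposition}

\begin{proof}
Write $\varphi=\varphi_1/\varphi_0$ in lowest terms, and set $k'=\deg_TM$ and $\nu=\deg_zM$. A nonzero element of $\K[x,T]$ that vanishes at $T=\varphi$ is divisible by $\varphi_0T-\varphi_1$, and so has $x$-degree at least $\delta>\ell$. Hence $M(x,z,\varphi)$ is nonzero of degree $\nu$ in $z$. It vanishes at $z=x^q$, so
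$$
\varphi_0^{k'}M(x,z,\varphi)=(z-x^q)E(x,z),
$$
where $E$ is a nonzero polynomial with
$$
\deg_zE=\nu-1,\qquad \deg_xE\le\ell+k'\delta-q.
$$
If $k'<k$, the last bound is at most $\ell+1-\delta<0$. Therefore $k'=k$ and $\deg_xE\le\ell+1$.

Suppose that $\nu\ge2$. Let $E_0$ be an irreducible factor of $E$ with $a=\deg_zE_0\ge1$, and put $b=\deg_xE_0$. On the smooth model of $E_0=0$, the pole divisors of $x$, $z$ and $\varphi$ have degrees $a$, $b$ and $a\delta$. Write $M=\sum M_i(x,z)T^i$. On this curve we have $\sum M_i\varphi^i=0$, and the poles of each $M_i$ are bounded by
$$
\Delta=\ell'(x)_\infty+\nu(z)_\infty,\qquad \ell'=\deg_xM.
$$
Since $M$ is irreducible, not all $M_i$ vanish on the curve. Let $M_j$ be the last one that does not. The identity $M_j=-\sum_{i<j}M_i\varphi^{i-j}$ shows that the effective divisor $\operatorname{div}(M_j)+\Delta$ is at least $(\varphi)_\infty$. Taking degrees gives
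$$
a\delta\le a\ell+b\nu.
$$
We add these inequalities over all such factors of $E$, counted with multiplicity, and obtain
$$
(\nu-1)\delta\le(\nu-1)\ell+\nu(\ell+1).
$$
Since $\nu\le2(\nu-1)$, this yields $\delta\le3\ell+2$, a contradiction.
\end{proof}

\section{The key reduction}\label{sec:reduction}

In this section and the next, we assume the hypotheses of Theorem~\ref{thm:main}. Set $\kappa=(q+1)/d$, and let $\ell=\kappa n$ in case (i) and $\ell=\kappa^2n$ in case (ii). In both cases the hypothesis reads
\begin{equation}\label{eq:hyp}
d>3\ell+2.
\end{equation}

Fix a simple root $\alpha$ of $f$, and let $\mathcal O=\K[[x-\alpha,z-\alpha^q]]$. By Lemma~\ref{lem:H} and Hensel's lemma, $H$ has a unique root $w$ in the maximal ideal of $\mathcal O$, and $H_W(w)$ is a unit. Subscripts $x,z,W$ denote partial derivatives. The elements $z-x^q$ and $x-z^q$ are primes of $\mathcal O$. The root remains unique modulo each of them, so Lemma~\ref{lem:H}(c) gives
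\begin{equation}\label{eq:graphs}
w(x,x^q)=f(x)^n,\qquad w(z^q,z)=\bar f(z)^n.
\end{equation}
We study the field
$$
L=\K(x,z,w).
$$
Write $f=f_1f_2$, where $f_2$ is the product of the factors $(x-\beta)^{a_\beta}$ with $ka_\beta\ge m$. Since $k<m$, every simple root of $f$ is a root of $f_1$. In particular, $f_2=1$ in case (i). Define
$$
\theta=\frac{w_x}{w}-n\frac{f_2'(x)}{f_2(x)},\qquad
\bar\theta=\frac{w_z}{w}-n\frac{\bar f_2'(z)}{\bar f_2(z)}.
$$
Both lie in $L$, by implicit differentiation of $H(x,z,w)=0$.

\begin{proposition}\label{prop:rational}
We have $k\le\kappa$, the polynomial $H$ is irreducible and separable over $\K(x,z)$, and
$$
L=\K(x,\theta)=\K(z,\bar\theta).
$$
\end{proposition}

\begin{proof}
Regard the $A_j$ as functions of $x$ over $\K(z)$. By Lemma~\ref{lem:H}(a), their finite poles lie among the roots of $f_2$. Hence
$$
-\frac{k\deg f_2}{m}\le\deg_xA_k\le n-\frac{k\deg f}{m},
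$$
so $k\deg f_1\le q+1$. The function $\varphi=nf_1'/f_1$ has a pole at every simple root of $f$, because $p\nmid n$. Its degree $\delta$ as a map therefore satisfies
\begin{equation}\label{eq:delta}
d\le\delta\le\deg f_1\le\frac{q+1}{k}.
\end{equation}
In particular, $k\le\kappa$.

Let $M\in\K[x,z,T]$ be irreducible with $M(x,z,\theta)=0$. Then $1\le\deg_TM\le k$. Differentiating the first identity in \eqref{eq:graphs} gives $w_x(x,x^q)=nf^{n-1}f'$. Thus $\theta$ reduces to $\varphi$ modulo $z-x^q$, and $M(x,x^q,\varphi)=0$.

We claim that $\deg_xM\le\ell$. Set
$$
J(W)=\sum_{j=0}^kJ_jW^j,\qquad J_j=(A_j)_x+j\Bigl(T+n\frac{f_2'}{f_2}\Bigr)A_j.
$$
Then $J(w)=wH_W(w)(T-\theta)$, a nonzero polynomial in $T$. Let $\varepsilon$ be a new variable, and let $w_1,\dots,w_k$ be the roots of $H$. Regarding both polynomials as having degree $k$, we have
$$
\Res_W(H,J+\varepsilon)=A_k^k\prod_{i=1}^k\bigl(J(w_i)+\varepsilon\bigr).
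$$
Let $R$ be the coefficient of the lowest power of $\varepsilon$ that occurs. It is $A_k^k$ times the product of the nonzero $J(w_i)$, so it vanishes at $T=\theta$.

The resultant has degree $k$ in the coefficients of each polynomial, and it is isobaric of weight $k^2$. The coefficient of $W^j$ in $J+\varepsilon$ has $x$-degree at most $n-j\deg f/m$. Its finite poles in $x$ lie at roots $\beta$ of $f_2$ and have order at most $1+ja_\beta/m$. Consequently,
$$
\deg_xR\le2kn-\frac{k^2\deg f}{m},
$$
and the finite poles of $R$ in $x$ lie at these roots and have order at most $k+k^2a_\beta/m$. After clearing denominators, $R$ becomes a nonzero multiple of $M$. If $f_2$ has $s$ distinct roots, we conclude that
$$
\deg_xM\le2kn-\frac{k^2\deg f_1}{m}+ks\le2kn-\frac{k^2d}{m}+ks\le\kappa n+ks.
$$
In case (i) we have $s=0$. In general, $sm/k\le\deg f_2\le q+1-d$, so
$$
ks\le\frac{\kappa^2(q+1-d)}{m}=\kappa^2n-\kappa n.
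$$
This proves the claim.

By \eqref{eq:hyp} and \eqref{eq:delta}, Proposition~\ref{prop:linear} applies. The equality $\deg_TM=k$ shows that $L=\K(x,z,\theta)$ has degree $k$ over $\K(x,z)$. Hence $H$ is irreducible, and it is separable because $H_W(w)\ne0$. The equality $\deg_zM=1$ gives $z\in\K(x,\theta)$. Thus $L=\K(x,\theta)$, and $L=\K(z,\bar\theta)$ follows by symmetry.
\end{proof}

We use this to determine the constant term of $H$.

\begin{lemma}\label{lem:A0}
We have $A_0=cB^n$, where $c\in\K^*$ and $B\in\K[x,z]$ is irreducible of degree one in each variable. The $B$-adic valuation has exactly one extension $v_0$ to $L$ with $v_0(w)>0$. It is unramified, and
$$
v_0(w)=n,\qquad v_0(\bar\theta)=-1.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:H}, $A_0$ has degree exactly $n$ in each variable. For an irreducible factor $B$ of $A_0$ and any simple root $\beta$ of $f$, part (b) of that lemma gives, up to nonzero constants,
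$$
B(x,\beta^q)=(x-\beta)^{\deg_xB},\qquad B(\beta,z)=(z-\beta^q)^{\deg_zB}.
$$
So $B$ involves both variables and vanishes at all $d$ points $(\beta,\beta^q)$. In particular, $B\nmid A_1$.

Since $p\nmid n$, we can choose $B$ of multiplicity $e$ in $A_0$ with $p\nmid e\deg_xB$. The coefficients of $H$ are $B$-integral, and $W=0$ is a simple root of $H$ modulo $B$. Hence $H$ has exactly one root of positive valuation. This root lies in the $B$-adic completion of $\K(x,z)$ and has valuation $e$. It defines the unique extension $v_0$ with $v_0(w)>0$, which is unramified and has the function field of $B=0$ as its residue field.

In the completion, $w$ is $B^e$ times a unit, and both partial derivatives preserve integral elements. Thus $\theta-eB_x/B$ is integral. Since $eB_x\ne0$, we get $v_0(\theta)=-1$. So $v_0$ is the pole of $\theta$ in the rational function field $L/\K(x)$, and its residue field is $\K(x)$. This means that $\deg_zB=1$. Now $eB_z\ne0$, and the same argument gives $v_0(\bar\theta)=-1$ and $\deg_xB=1$.

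Any other irreducible factor of $A_0$ would have at most $2n$ zeros in common with $B$. But $\kappa\ge k\ge1$, so \eqref{eq:hyp} gives $d>2n$. Hence there is no other factor, and $e=n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We regard $L$ as the rational function field in $\bar\theta$ over $\K(z)$. By Lemma~\ref{lem:A0}, its place at infinity is $v_0$.

\begin{lemma}\label{lem:Q}
There are $a,b,c\in\K(z)$, with $c\ne0$, such that
$$
\frac{f(x)\bar f(z)}{w^m}=1+c\,(\bar\theta^{\,q}-a)(\bar\theta-b).
$$
\end{lemma}

\begin{proof}
Denote the left-hand side by $Q$. Let $v$ be a pole of $Q$ in $L/\K(z)$, so that $v(w)>v(f)/m$.

If $v(x)<0$, Lemma~\ref{lem:H}(a) gives $v(A_jw^j)>nv(x)=v(A_0)$ for all $j\ge1$, contrary to $H(w)=0$. Hence $v(x)\ge0$, and the same lemma gives $v(A_jw^j)>0$ for all $j\ge1$. Then $v(A_0)>0$, so $v$ lies above $B$. It follows that $v(f)=0$ and $v(w)>0$, and so $v=v_0$. Since $v_0(Q)=-mn$, the function $Q$ is a polynomial in $\bar\theta$ of degree $q+1$.

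The primes $z-x^q$ and $x-z^q$ of $\mathcal O$ induce two distinct places of $L/\K(z)$. By \eqref{eq:graphs}, both are zeros of $Q-1$. The residue field of the first contains $\K(z^{1/q})$, so its degree is at least $q$. As $Q-1$ has degree $q+1$, these are its only zeros, both are simple, and their residue fields are $\K(z^{1/q})$ and $\K(z)$. The corresponding monic irreducible polynomials have the form $\bar\theta^{\,q}-a$ and $\bar\theta-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega$ be an algebraic closure of $\K(z)$, and put $L_\Omega=\Omega\otimes_{\K(z)}L=\Omega(\bar\theta)$. We proceed in three steps.

\begin{enumerate}[(1)]
\item \emph{The identity.} The polynomial in Lemma~\ref{lem:Q} homogenizes to $\sum c_{ij}U_i^qU_j$, where
$$
(c_{ij})=\begin{pmatrix}1+abc&-ac\\-bc&c\end{pmatrix}
$$
has determinant $c\ne0$. By the Lang--Steinberg theorem \cite[Theorem~10.1]{Steinberg}, the map $\gamma\mapsto(\gamma^{(q)})^{\mathsf T}\gamma$ is surjective on $\operatorname{GL}_2(\Omega)$. So all such forms with invertible matrix are equivalent, and ours is equivalent to $U_1^qU_0-U_0^qU_1$. Hence $L_\Omega$ has a generator $u$ over $\Omega$ for which $Q=(u^q-u)\lambda^{q+1}$ with $\lambda\in L_\Omega^*$.

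Write $x=\pi(u)$. By Proposition~\ref{prop:rational}, $\pi$ is separable of degree $k$. Since $f(x)=Qw^m/\bar f(z)$ and $m\mid q+1$, identity \eqref{eq:main} holds with $\pi,\rho\in\Omega(u)$.

\item \emph{Descent to $\K$.} The rule $(u,v)\mapsto(\pi(u),\rho(u)v)$ is a separable morphism $\Y_m\to\X$ over $\Omega$. By the theorem of de Franchis, a curve has only finitely many separable morphisms onto a given curve of genus at least $2$; see \cite{Kani}. Thus $\pi$ and $\rho$ have finite orbits under the action of $\Aut(\Omega/\K)$ on coefficients. As $\K$ is algebraically closed, $\pi,\rho\in\K(u)$.

\item \emph{The covering is Galois.} Let $G=\{\gamma\in\PGL_2(\Omega):\pi\circ\gamma=\pi\}$, a group of order at most $k$. Each $\sigma\in\Aut(\Omega/\K(z))$ acts on $L_\Omega$ as $\sigma\otimes1$ and sends $u$ to another generator $\gamma_\sigma(u)$. It fixes $x$ and the coefficients of $\pi$, so $\gamma_\sigma\in G$.

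Let $u_0$ and $x_0$ be the values of $u$ and $x$ at $v_0$. This place is rational over $\K(z)$, so evaluation at it commutes with $\sigma$. Therefore,
$$
\sigma(u_0)=\gamma_\sigma(u_0).
$$
Since $B(x_0,z)=0$ and $B$ is irreducible of degree one in each variable, $\K(x_0)=\K(z)$. The relation $\pi(u_0)=x_0$ then shows that $u_0$ is separable of degree $k$ over $\K(z)$. Its $k$ conjugates lie in one $G$-orbit, so $|G|=k$.
\end{enumerate}

By \eqref{eq:main}, the points where the order of $f(\pi(u))$ is not divisible by $m$ form the set $\PP^1(\F_q)$. Hence $G$ preserves this set, and $G\le\PGL_2(\F_q)$. It follows that $\K(u)^G=\K(\pi)$. The bounds on $|G|=k$ were obtained in Lemma~\ref{lem:H} and Proposition~\ref{prop:rational}.

Finally, every element of $\PGL_2(\F_q)$ multiplies $u^q-u$ by a $(q+1)$-th power in $\K(u)$, and so lifts to $\HH_q$. Thus $\K(\HH_q)/\K(x)$ is Galois. The substitutions $v=t^n$ and $y=\rho(u)v$ give
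$$
\K(x)\subset\K(\X)\subset\K(\Y_m)\subset\K(\HH_q),
$$
which proves the last assertion.
\end{proof}

\section{Quotient curves and their automorphisms}\label{sec:aut}

In this section, $p$, $m$ and $q$ are as in Theorem~\ref{thm:mu}. Since $m\nmid q-1$, every element of $\F_q$ has a unique $m$-th root in $\F_q$. The formula
$$
(u,v)\longmapsto\left(\frac{au+b}{cu+e},\ \frac{(ae-bc)^{1/m}\,v}{(cu+e)^n}\right)
$$
defines an action of $\PGL_2(\F_q)$ on $\Y_m$ that commutes with the deck group $C_m$ of $u$. For $G\le\PGL_2(\F_q)$ of order less than $m$, set
$$
\X_G=\Y_m/G,
$$
and let $b(G)$ be the number of orbits of $G$ on $\PP^1(\F_q)$. The curve $\X_G$ is a Galois quotient of $\HH_q$, so it has a maximal model. The cyclic covering $\X_G\to\PP^1/G$ is branched exactly at the image of $\PP^1(\F_q)$, whence
\begin{equation}\label{eq:genus}
g(\X_G)=\frac{(m-1)(b(G)-2)}{2}.
\end{equation}
Since $G$ is the only subgroup of index $m$ in $C_m\times G$, the curve in Theorem~\ref{thm:main} is $\X_G$.

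\subsection{Self-normalizing subgroups}

We use Dickson's description of the subgroups of $\PGL_2(\F_q)$; see \cite[Appendix~A]{HKT}. Those of order prime to $p$ are cyclic, dihedral, $A_4$, $S_4$ or $A_5$. A nontrivial cyclic one lies in a cyclic group of order $q\pm1$, and its normalizer is dihedral of order $2(q\pm1)$. For odd $q$, subgroups $S_4$ exist and are self-normalizing, and every $A_4$ lies in one of them.

\begin{lemma}\label{lem:groups}
The self-normalizing subgroups of $\PGL_2(\F_q)$ of order at most $26$ are the groups $S_4$ and the dihedral groups of order $2r$ with
$$
r\in\{4,6,8,10,12\},\qquad q\equiv r\pm1\pmod{2r}.
$$
The largest value of $g(\X_G)$ on these groups is the number given in Theorem~\ref{thm:mu}.
\end{lemma}

\begin{proof}
If $p$ divides $|G|\le26$, then $G$ has a normal subgroup of order $p$. It is then conjugate to a normal subgroup of the affine group of $\F_p$, which has order at least $42$. Cyclic groups and $A_4$ are not self-normalizing. Neither is $C_2\times C_2$, since the Sylow $2$-subgroups have order at least $8$. A dihedral group of order $2r\ge6$, with rotations in a cyclic group $T$ of order $q\pm1$, is self-normalizing exactly when $|T|/r$ is odd. This gives the list.

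If $N$ nonidentity elements of such a group fix a point of $\PP^1(\F_q)$, then each of them fixes two, and
$$
b(G)=\frac{q+1+2N}{|G|}.
$$
So $0\le b(G)-(q+1)/|G|<2$. Since $q>10^5$, the maximum of $b(G)$ occurs at the least order in the list.

In the dihedral case, $|T|/r$ is odd, so a generator of the rotations lies outside $\PSL_2(\F_q)$. An involution $\gamma$ has rational fixed points exactly when $-\det\gamma$ is a square. Hence half of the $r$ reflections have them. The nontrivial rotations have them exactly when $|T|=q-1$. Thus $N=r/2$ if $|T|=q+1$, and $N=3r/2-1$ if $|T|=q-1$. In both cases,
$$
b(G)-2=\left\lfloor\frac{q-r}{2r}\right\rfloor.
$$

If no $r\le10$ qualifies, then $q\equiv\pm1\pmod{48}$, and $r=12$ does not qualify either. So $G=S_4$. Its elements of order $4$ are squares in $\PGL_2(\F_q)$ and generate $G$, whence $G\le\PSL_2(\F_q)$. Therefore $N=23$ if $q\equiv1\pmod{48}$, and $N=0$ if $q\equiv-1\pmod{48}$. Now apply \eqref{eq:genus}.
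\end{proof}

\begin{lemma}\label{lem:aut}
If $|G|\le26$, then $\Aut_\K(\X_G)\simeq C_m$ if and only if $G$ is self-normalizing in $\PGL_2(\F_q)$.
\end{lemma}

\begin{proof}
If $G'$ is the normalizer of $G$, then $C_m\times G'/G$ acts faithfully on $\X_G$. This proves necessity.

Suppose that $G'=G$. By Lemma~\ref{lem:groups}, $k=|G|$ is prime to $p$ and at most $24$. Let $\pi$ generate $\K(u)^G$. Since $b(G)\ge(q+1)/24>2m$, the genus of $\X_G$ exceeds $(m-1)^2$. By the Castelnuovo--Severi inequality, $\K(\pi)$ is the only rational subfield of index $m$ in $\K(\X_G)$. So each automorphism of $\X_G$ induces a M\"obius map $\psi$ that permutes the branch locus $\pi(\PP^1(\F_q))$. We must show that $\psi$ is the identity.

Consider the curve $\pi(u')=\psi(\pi(u))$, of bidegree $(k,k)$ in $\PP^1\times\PP^1$. As $G$ has at most three short orbits, this curve contains at least $k(q+1-3k)$ points with coordinates in $\PP^1(\F_q)$. An irreducible component of bidegree $(i,j)$ contains at most $q+1+2ij\sqrt q$ of them. This is Weil's bound in terms of the arithmetic genus \cite{AP} if the component is defined over $\F_q$, and follows from B\'ezout's theorem otherwise. If every component had degree at least $2$ in $u'$, we would get
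$$
k(q+1-3k)\le\frac k2(q+1)+2k^2\sqrt q,
$$
which is false for $k\le24$ and $q>10^5$.

Hence some component is a graph $u'=\gamma(u)$. Then $\pi\circ\gamma=\psi\circ\pi$, so $\gamma$ has degree one, normalizes $G$ and preserves $\PP^1(\F_q)$. Thus $\gamma\in G'=G$, and $\psi$ is the identity.
\end{proof}

\subsection{The largest genus}

\begin{proof}[Proof of Theorem~\ref{thm:mu}]
By Lemmas~\ref{lem:groups} and~\ref{lem:aut}, the stated genus is attained by a covering with at least $(q+1)/24$ branch points. Let $\X$ be any maximal curve with $\Aut_\K(\X)\simeq C_m$, with rational quotient, and with at least $(q+1)/24$ branch points. By the same lemmas, it suffices to show that $\X\simeq\X_G$ with $|G|\le26$.

By Remark~\ref{rem:sharp} and Kummer theory, $\X$ has an equation $y^m=f(x)$ over $\F_{q^2}$ with all multiplicities less than $m$. Let $S$ be the set of roots of $f$. Then $|S|\ge(q+1)/24-1$, and $S\subset\F_{q^2}$ by Lemma~\ref{lem:rational}.

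For $\alpha,\beta\in S$, let $e_{\alpha\beta}\in\{1,\dots,m-1\}$ be the residue of $a_\beta/a_\alpha$ modulo $m$. A change of Kummer generator gives an equation $y^m=f_\alpha(x)$ over $\F_{q^2}$ in which $\beta$ has multiplicity $e_{\alpha\beta}$. Since $\alpha$ is a simple root of $f_\alpha$, Lemma~\ref{lem:H} gives $\deg f_\alpha\le q+1$. Therefore,
$$
\sum_{\alpha,\beta\in S}e_{\alpha\beta}\le|S|(q+1).
$$
If $a_\alpha\ne a_\beta$, then $e_{\alpha\beta}e_{\beta\alpha}\ge m+1$, and so $e_{\alpha\beta}+e_{\beta\alpha}>2\sqrt m$. It follows that some $f_\alpha$ has at most $(q+1)/\sqrt m$ multiple roots. Its number $d$ of simple roots satisfies
$$
d-2\ge(q+1)\left(\frac1{24}-\frac1{316}\right)-3>\frac{q+1}{27}.
$$
Since $m>3\cdot27^3$, condition (ii) of Theorem~\ref{thm:main} holds for $f_\alpha$. Hence $\X\simeq\X_G$ with $|G|\le(q+1)/d<27$.
\end{proof}

\section{Plane families and the remaining extremal question}\label{sec:plane}

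\subsection*{Plane families}

We return to arbitrary $q$. Let $G\le\PGL_2(\F_q)$ act freely on $\PP^1(\F_q)$, and set $d=(q+1)/|G|$. Choose a generator $\pi$ of $\K(u)^G$ with no pole in $\PP^1(\F_q)$, and consider the smooth plane curve
$$
\mathcal C_G:\qquad y^d=f_G(x),\qquad f_G(x)=\prod_{\alpha\in\pi(\PP^1(\F_q))}(x-\alpha).
$$
All orders of $f_G(\pi(u))/(u^q-u)$ are divisible by $d$. So \eqref{eq:main} holds with $m=d$, and $\mathcal C_G$ is a Galois quotient of $\HH_q$. In particular, it has a maximal model.

Since $p\nmid|G|$, there are five types of groups.
\begin{enumerate}[(1)]
\item If $G$ is cyclic, choose a coordinate in which $G$ acts by scalars and $\PP^1(\F_q)$ becomes $u^{q+1}=1$. Taking $\pi=u^{|G|}$ gives the Fermat curve $y^d=x^d-1$.
\item If $G$ is dihedral of order $2r$, choose a coordinate in which it is generated by scalars and $u\mapsto1/u$. Since the action is free, $\PP^1(\F_q)$ becomes $u^{q+1}=-1$. Taking $\pi=u^r+u^{-r}$ gives the Chebyshev curve $y^d=D_d(x)$ of \cite{ABS,BR}, where $D_d$ is the Dickson polynomial.
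\item The groups $A_4$, $S_4$ and $A_5$ occur when $q+1$ is divisible by $12$, $24$ and $60$, respectively. Indeed, they then embed in $\PSL_2(\F_q)$, whose point stabilizers have order prime to $q+1$.
\end{enumerate}
In large degree there are no other examples.

\begin{corollary}\label{cor:plane}
Let $f\in\F_{q^2}[x]$ be separable of degree $d\ge5$, with $p\nmid d$ and $d^2(d-2)>3(q+1)^2$. If $y^d=f(x)$ is $\F_{q^2}$-maximal, then it is isomorphic over $\K$ to one of the curves $\mathcal C_G$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(i) with $m=d$, and compare orders modulo $d$ in \eqref{eq:main}. At a point where $\pi$ has ramification index $e$, the left-hand side has order $e$ if the point lies above a root of $f$, and order divisible by $d$ otherwise. The right-hand side has order congruent to $1$ on $\PP^1(\F_q)$ and to $0$ elsewhere. Since $e\le|G|<d$, the preimage of the roots of $f$ is $\PP^1(\F_q)$, and $\pi$ is unramified there. Thus $G$ acts freely on $\PP^1(\F_q)$, and $f$ is a constant multiple of $f_G$.
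\end{proof}

\subsection*{The remaining extremal question}

The proof recovers $|G|$ as the degree of $H$ in $W$, and this degree is less than $m$. The method therefore cannot detect quotients of $\Y_m$ by groups of order at least $m$. For $m=2$, these are all the nontrivial quotients. Even so, the following question is natural, and a positive answer would reduce the upper bound for $\mu_2(q)/q$ to a computation with finite groups.

\medskip
\noindent\textbf{Question.} Fix $\varepsilon>0$, and let $q$ be odd and sufficiently large. Is every $\F_{q^2}$-maximal hyperelliptic curve of genus at least $\varepsilon q$ a Galois quotient of $v^2=u^q-u$?

\end{document}
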